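\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Exal}{Exal}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\coker}{coker}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tk}{\widetilde{k}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\spref}[1]{\href{https://stacks.math.columbia.edu/tag/#1}{#1}}

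\title{Artin's criterion via weakly initial extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of J.~Hall's form of Artin's criterion for
algebraicity. The hypotheses on deformations and obstructions are used once,
to show that the stack commutes with products of square zero extensions.
Openness of versality then follows from Nakayama's Lemma, and versal families
come directly from Popescu's theorem, without Artin approximation or
algebraization.
\end{abstract}
\maketitle

\section*{Introduction}
M.~Artin's criterion \cite[Thm.~5.3]{Art74} recognizes algebraic stacks by
their deformation theory. The purpose of this paper is to give a short proof
of the following form of it, which is due to J.~Hall \cite[Thm.~A]{Hal17}.

\begin{mainthm}\label{thm:A}
Fix an excellent scheme $S$. A category $X$, fibered in groupoids over
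$S$-schemes, is an algebraic stack locally of finite presentation over $S$ if
and only if it has the six properties below. All rings are over $S$, and
$X(A)$ stands for $X(\spec A)$.
\begin{enumerate}
\item \emph{[Stack]} $X$ is a stack in the \'etale topology.
\item \emph{[Limit preservation]} $\varinjlim_j X(A_j)\to X(\varinjlim_j A_j)$
  is an equivalence for every filtered system of rings $(A_j)$.
\item \emph{[Homogeneity]} $X(B\times_A A')\to X(B)\times_{X(A)}X(A')$ is an
  equivalence whenever $B\to A$ is a ring map and $A'\to A$ is a surjection
  with nilpotent kernel.
\item \emph{[Effectivity]} $X(R)\to\varprojlim_n X(R/\fm^n)$ is an equivalence
  for every complete noetherian local ring $(R,\fm)$ with $\spec(R/\fm)$
  locally of finite type over $S$.
\item \emph{[Automorphisms and deformations]} If $\spec A$ is locally of
  finite type over $S$ and $\xi\in X(A)$, then $\Aut(\xi,-)$ and
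  $\Def(\xi,-)$ are coherent functors on $A$-modules.
\item \emph{[Obstructions]} Every such $\xi$ has a coherent $n$-step
  obstruction theory, for some $n$.
\end{enumerate}
\end{mainthm}

A functor from $A$-modules to abelian groups is \emph{coherent} \cite{Aus66}
if it is isomorphic to $\coker(\Hom_A(K_2,-)\to\Hom_A(K_1,-))$ for some map
of modules $K_1\to K_2$. The other terms in (5) and (6) are recalled in
\S\ref{sec:def}.

Coherent functors commute with products, and this is the only property of
them that we use. It lets us replace (5) and (6) by one condition of the same
shape as (3) and (4). Call a surjection of rings with square zero kernel an
\emph{extension}. For a family of extensions $(A_i\to A)$, write $\prod_A A_i$
for their fiber product over $A$, which is again an extension of $A$.
\begin{enumerate}
\item[(P)] [Products] For every $A$ of finite type and every nonempty family
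  of extensions $(A_i\to A)$, the functor
  $X(\prod_A A_i)\to\prod_{X(A)}X(A_i)$ is an equivalence.
\end{enumerate}

\begin{mainthm}\label{thm:B}
Fix a noetherian G-ring $\Lambda$, for example an excellent ring. A category
fibered in groupoids over $\Lambda$-schemes that satisfies \emph{(1)--(4)}
and \emph{(P)} is an algebraic stack, locally of finite presentation over
$\Lambda$.
\end{mainthm}

The proof rests on one construction. By (P) and (2), every object of $X$ over
a ring of finite type has a first order thickening of finite type that is
weakly initial: on the level of rings, it maps to all the others. Over a
field, this thickening is the starting point of a versal family. Over the base
of a versal family, it has an endomorphism $u$ that kills its ideal modulo the
given point. Near that point $1-u$ is invertible on the ideal, so the
thickening splits, and splitting implies formal smoothness.

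\subsection*{Relation with other work}
The proofs in \cite{Art74,Hal17,HR19} and \cite[Tag~\spref{07SZ}]{stacks}
have four steps, which are listed in the introduction of \cite{HR19}. One
builds a formally versal deformation following M.~Schlessinger and D.~S.~Rim
\cite{Sch68,Rim72}, algebraizes it, proves that formal versality is open, and
passes from formal versality to smoothness. Algebraization uses the theorem of
Artin \cite{Art69} or of B.~Conrad and J.~de~Jong \cite{CJ02}; see
\cite{Alp15} for its deduction from Popescu's theorem by way of two
approximation theorems. Here Proposition~\ref{prop:versal} replaces the first
two steps, and Theorem~\ref{thm:open} the last two. Popescu's theorem, on
which \cite{CJ02} also rests, is the only deep input to Theorem~\ref{thm:B}.

The idea of controlling versality by extensions over $X$ is due to H.~Flenner
\cite{Fle81}, and its combination with homogeneity to J.~Wise \cite{Wis11} and
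Hall. Our Lemma~\ref{lem:initial} corresponds to Hall's finite generation of
the functor $\Exal_X$. He obtains openness \cite[\S4]{Hal17} from a vanishing
theorem for half-exact functors \cite{Hal14}, which refines \cite{OB72}. We
use the endomorphism $u$ instead, and need no group structure or exact
sequence for $\Exal_X$. The treatment of the diagonal in three stages is
Hall's \cite[\S7]{Hal17}. He carries obstruction theories through these
stages. We do not have to, because (P) is visibly stable under fiber products.

It is known that compatibility with products suffices for openness of
versality. The Stacks Project proves this for stacks with representable
diagonal \cite[Tag~\spref{0CYF}]{stacks}, by deriving a contradiction from an
infinite sequence of non-versal points. That approach is related to an
argument of B.~Bhatt and D.~Halpern-Leistner \cite[Tag~\spref{0CXR}]{stacks}.
Our use of products is different. It is borrowed from the characterization of
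coherent functors by products and filtered colimits \cite{Kra03}.

J.~Lurie's proof of his representability theorem applies Popescu's theorem
directly to a formal chart, without recovering that chart as a completion
\cite[Ch.~18]{Lur18}; see also \cite{Hel22}. Section~\ref{sec:versal} follows
this idea, with a minimal set of equations in place of the cotangent complex.
Its first step is a variant of Schlessinger's construction of a hull.

We do not reprove the algebraization theorem, nor the criterion of Hall and
D.~Rydh \cite{HR19}, whose homogeneity hypothesis is weaker. The necessity of
(1)--(6) is classical and, like Hall, we deduce it from the literature.

\subsection*{Outline}
In \S\ref{sec:homog}, we restate the hypotheses in terms of rings equipped
with an object of $X$. Weakly initial extensions are constructed in
\S\ref{sec:ext}. We prove openness of versality in \S\ref{sec:open} and the
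existence of versal families in \S\ref{sec:versal}. In \S\ref{sec:def}, we
derive (P) from (3), (5), and (6). Both theorems are proved in
\S\ref{sec:proof}.

\subsection*{Assumptions, conventions, and notations}
Algebraic spaces and stacks are those of \cite{stacks}; no separation
hypotheses are made. Fiber categories are essentially small, and limits of
groupoids are $2$-limits. Until the proof of Theorem~\ref{thm:A}, we take
$S=\spec\Lambda$ with $\Lambda$ a noetherian G-ring. Rings and ring maps are
then $\Lambda$-algebras and $\Lambda$-algebra maps, and ``finite type'' means
finite type over $\Lambda$. We call $X$ \emph{admissible} if it satisfies
(1)--(4) and (P). In \S\S\ref{sec:homog}--\ref{sec:versal}, we fix an
admissible $X$.

\section{Homogeneity}\label{sec:homog}
An \emph{$X$-ring} is a ring $A$ together with an object $\xi\in X(A)$, its
\emph{$X$-structure}. An \emph{$X$-map} $(A,\xi)\to(B,\eta)$ is a ring map
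$A\to B$ together with an isomorphism $\xi|_B\cong\eta$. The category of
$X$-rings is thus opposite to the restriction of $X$ to affine schemes. The
axioms for a fibration in groupoids read as follows.
\begin{enumerate}
\item[(F1)] A ring map $A\to B$ out of an $X$-ring induces an $X$-structure on
  $B$ for which it is an $X$-map.
\item[(F2)] Given $X$-maps $g\colon A\to B$ and $h\colon A\to C$, a ring map
  $\phi\colon B\to C$ with $\phi g=h$ on rings underlies a unique $X$-map with
  $\phi g=h$.
\end{enumerate}
In particular, a bijective $X$-map is an isomorphism. Quotients and
localizations of $X$-rings always carry the induced structure. By (F2), they
have their usual universal properties among $X$-rings.

An \emph{$X$-extension} is an $X$-map that is an extension of rings. It
\emph{splits} if it has a section in the category of $X$-rings.

\begin{lem}\label{lem:limits}\leavevmode
\begin{enumerate}
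\item[(a)] Fix an $X$-map $B\to A$ and an $X$-extension $A'\to A$. Then the
  ring $B\times_A A'$ has an $X$-structure making it the fiber product in the
  category of $X$-rings.
\item[(b)] The same holds for $\prod_A A_i$, if $(A_i\to A)$ is a nonempty
  family of $X$-extensions and $A$ is of finite type.
\item[(c)] If an $X$-ring $R$ is a filtered colimit of rings $R_j$, then some
  $R_j\to R$ underlies an $X$-map.
\end{enumerate}
\end{lem}
\begin{proof}
The $X$-structures exist because the functors in (3), (P), and (2) are
essentially surjective. For the universal properties, a cone of $X$-maps from
$(C,\gamma)$ gives a ring map from $C$ to the fiber product $D$. It also gives
compatible isomorphisms, over the factors, between $\gamma|_D$ and the
$X$-structure of $D$. By full faithfulness in (3) or (P), these come from a
unique isomorphism over $D$.
\end{proof}

\section{Extensions}\label{sec:ext}
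\begin{lem}\label{lem:initial}
Fix an $X$-ring $A$ of finite type. There is an $X$-extension
$\pi\colon\tA\to A$, with $\tA$ of finite type, having the following property.
For every $X$-extension $B'\to B$ and every $X$-map $g\colon A\to B$, the
composite $g\pi$ lifts to an $X$-map $\tA\to B'$.
\end{lem}
\begin{proof}
An $X$-extension of $A$ is the filtered union of its finite type subrings that
surject onto $A$. By Lemma~\ref{lem:limits}(c), it therefore receives an
$X$-map over $A$ from an $X$-extension of finite type.

Let $(A_i\to A)$ represent all isomorphism classes of finite type
$X$-extensions of $A$. By Lemma~\ref{lem:limits}(b), $\prod_A A_i$ is an
$X$-extension of $A$. Choose a finite type $X$-extension $\tA$ that maps to
it. Then $\tA$ maps over $A$ to each $A_i$, and hence to every $X$-extension
of $A$. In particular it maps to $A\times_B B'$, which is an $X$-extension of
$A$ by Lemma~\ref{lem:limits}(a).
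\end{proof}

We call such a $\pi$ \emph{weakly initial}. For $f\in A$, we write $\tA_f$ for
the localization of $\tA$ at any lift of $f$.

An $X$-ring $A$ is \emph{formally smooth} if every $X$-map $A\to B$ lifts
along every $X$-extension $B'\to B$. This is the usual infinitesimal lifting
property of the morphism $\spec A\to X$.

\begin{lem}\label{lem:smooth}
Fix a weakly initial $\pi\colon\tA\to A$ and an element $f\in A$. If
$\tA_f\to A_f$ splits, then $A_f$ is formally smooth.
\end{lem}
\begin{proof}
Take an $X$-extension $B'\to B$ and an $X$-map $g\colon A_f\to B$. The
composite $\tA\to A_f\to B$ lifts to $B'$. This lift sends any lift of $f$ to
a unit, so it factors through $\tA_f$. Its composite with a section
$A_f\to\tA_f$ lifts $g$.
\end{proof}

\section{Openness of versality}\label{sec:open}
\begin{defn}
An $X$-ring $A$ is \emph{versal} at a maximal ideal $\fn$ if every
$X$-extension of $A$ whose kernel is annihilated by $\fn$ splits.
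\end{defn}

\begin{thm}\label{thm:open}
Fix an $X$-ring $A$ of finite type that is versal at a maximal ideal $\fn$.
Then $A_f$ is formally smooth for some $f\notin\fn$.
\end{thm}
\begin{proof}
Let $\pi\colon\tA\to A$ be weakly initial. Its kernel $N$ is a finite
$A$-module, since $\tA$ is noetherian. By versality, $\tA/\fn N\to A$ has a
section $s$. By Lemma~\ref{lem:initial}, the $X$-map
$s\pi\colon\tA\to\tA/\fn N$ lifts to an $X$-map $u\colon\tA\to\tA$. Then
\[
\pi u=\pi\qquad\text{and}\qquad u(N)\subseteq\fn N.
\]
The restriction of $u$ to $N$ is $A$-linear. By Nakayama's Lemma, there is an
$f\notin\fn$ such that $1-u$ is surjective on $N_f$, and hence bijective. Let
$\theta\colon N_f\to N_f$ be its inverse. Put $E=\tA_f$, and keep the names
$\pi$ and $u$ for the localized maps. By Lemma~\ref{lem:smooth}, it suffices
to split $\pi\colon E\to A_f$.

Form the fiber product of $X$-rings $D=E\times_{A_f}E$, with first projection
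$p$ and diagonal $\delta\colon E\to D$. Since $(x,y)\mapsto y-x$ is a
derivation $D\to N_f$, the formula
\[
\mu(x,y)=x+\theta(y-x)
\]
defines a ring map $\mu\colon D\to E$ with $\mu\delta=\id$. By (F2), it
underlies an $X$-map with $\mu\delta=\id$. The $X$-maps $\pi\mu$ and $\pi p$
agree on rings and agree after composition with $\delta$, so they are equal by
the uniqueness in (F2).

The $X$-map $e=\mu\circ(\id,u)\colon E\to E$ therefore satisfies $\pi e=\pi$.
For $x\in N_f$ we have
\[
e(x)=x-\theta\bigl((1-u)x\bigr)=0.
\]
Thus $e=\sigma\pi$ for an $X$-map $\sigma\colon A_f\to E$. From
$\pi\sigma\pi=\pi$ and (F2) we get $\pi\sigma=\id$.
\end{proof}

\section{Existence of versal families}\label{sec:versal}
We use two results from commutative algebra. First, an algebra $P$ of finite
type over a G-ring is a G-ring \cite[Tag~\spref{07PV}]{stacks}; thus the map
from $P$ to its completion at a maximal ideal is regular. Second, by Popescu's
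theorem, a regular map of noetherian rings is a filtered colimit of smooth
maps (\cite{Pop86}, \cite[Tag~\spref{07GC}]{stacks}).

\begin{prop}\label{prop:versal}
Fix an $X$-ring $k$ of finite type that is a field. There is an $X$-ring $A$
of finite type and a surjective $X$-map $A\to k$ such that $A$ is versal at
its kernel.
\end{prop}
\begin{proof}
\emph{Step 1: a formal family that cannot be enlarged.}
Let $\tk\to k$ be weakly initial, and choose a surjection $P\to\tk$ from a
polynomial ring in finitely many variables. Let $(\hP,\fm)$ be the completion
of $P$ at the kernel of $P\to k$. Then $\tk=\hP/I_1$ with
$\fm^2\subseteq I_1$. Let $\xi_1$ be the $X$-structure of $\tk$.

For $n\geq2$, we choose $I_n$ and $\xi_n$ inductively. Among the ideals $I$
such that $\fm^n\subseteq I\subseteq I_{n-1}$ and $\xi_{n-1}$ lifts to
$\hP/I$, let $I_n$ be a minimal one. It exists because $I_{n-1}$ is such an
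ideal and $\hP/\fm^n$ is artinian. Let $\xi_n\in X(\hP/I_n)$ be a lift of
$\xi_{n-1}$. For $n\geq 2$, minimality gives:
\begin{equation}\label{eq:min}
\text{if $I\subseteq I_n$ and $\xi_n$ lifts to $\hP/I$, then $I+\fm^n=I_n$.}
\end{equation}
In particular, the maps $I_{n+1}/\fm^{n+1}\to I_n/\fm^n$ are surjective. Hence
$J=\bigcap_n I_n=\varprojlim_n I_n/\fm^n$ satisfies $J+\fm^n=I_n$ for
$n\geq2$. By (4), the ring $R=\hP/J$ has an $X$-structure $\xi$ inducing all
the $\xi_n$, and we have $X$-maps $R\to\tk\to k$. Moreover:
\begin{equation}\label{eq:max}
\text{if $J'\subseteq J$ and $\xi$ lifts to $\hP/J'$, then $J'=J$.}
\end{equation}
Indeed, $J'+\fm^n=I_n$ for all $n\geq 2$ by \eqref{eq:min}, and
$J'=\bigcap_n(J'+\fm^n)$ by Krull's intersection theorem.

\smallskip
\emph{Step 2: the ring $A$.}
Write $\hP$ as a filtered colimit of smooth $P$-algebras $Q_j$. Choose a
\emph{minimal} set of generators $f_1,\dots,f_r$ of $J$, and lift them to
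elements $g_1,\dots,g_r$ of some $Q_j$. Then $R$ is the colimit of the rings
$Q_{j'}/(g_1,\dots,g_r)$ for $j'\geq j$. By Lemma~\ref{lem:limits}(c), one of
the maps $\psi\colon Q=Q_{j'}\to\hP$ induces an $X$-map
\[
A=Q/K\longrightarrow R,\qquad K=(g_1,\dots,g_r),
\]
for a suitable $X$-structure on $A$. The composite $A\to R\to\tk\to k$ is
surjective, since $A$ is a $P$-algebra. Let $\fn$ be its kernel and let $\fq$
be the preimage of $\fn$ in $Q$. The $k$-linear map
\begin{equation}\label{eq:conormal}
K/\fq K\longrightarrow J/\fm J
\end{equation}
takes the spanning family $(g_i)$ to the basis $(f_i)$, so it is bijective.

To prove that $A$ is versal at $\fn$, fix an $X$-extension $A'\to A$ whose
kernel $M$ is annihilated by $\fn$.

\smallskip
\emph{Step 3: $A'\to A$ has a section as a map of rings.}
Since $Q$ is smooth over $\Lambda$, the map $Q\to A$ lifts to a ring map
$q\colon Q\to A'$. Its kernel $K'$ satisfies $\fq K\subseteq K'\subseteq K$.
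Choose a $k$-linear complement $M_0$ to $q(K)$ in $M$. Then $M_0$ is an ideal
of $A'$, and $q$ induces an isomorphism $Q/K'\cong A'/M_0$. Thus the
$X$-structure of $A$ lifts to $Q/K'$. Put $J'=\psi(K')\hP\subseteq J$.
Applying (F1) to $Q/K'\to\hP/J'$, we see that $\xi$ lifts to $\hP/J'$. So
$J'=J$ by \eqref{eq:max}. The subspace $K'/\fq K$ therefore maps onto
$J/\fm J$, and $K'=K$ because \eqref{eq:conormal} is injective. Hence $q$
factors through a section $s\colon A\to A'$.

\smallskip
\emph{Step 4: $A'\to A$ splits.}
We have $A'=s(A)\oplus M$, and $s(\fn)$ is an ideal of $A'$ because $\fn M=0$.
The quotient $C=A'/s(\fn)$ is an $X$-extension of $k$ with kernel $M$. The
$X$-map $A'\to A\times_k C$ is bijective, so it is an isomorphism. As $\tk$ is
weakly initial, there is an $X$-map $\tk\to C$ over $k$. The identity of $A$
and the composite $A\to R\to\tk\to C$ now define an $X$-map
$A\to A\times_k C\cong A'$, which is the required section.
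\end{proof}

\section{Automorphisms, deformations, and obstructions}\label{sec:def}
In this section $X$ is only assumed to satisfy (3). The definitions that
follow are those of \cite[\S6]{Hal17}, and they apply over any base $S$.

Fix a ring $A$ and an object $\xi\in X(A)$. For an extension $A'\to A$, let
$\Lift(A')$ be the groupoid of objects $\xi'\in X(A')$ equipped with an
isomorphism $\xi'|_A\cong\xi$. For an $A$-module $M$, let $A[M]=A\oplus M$ be
the trivial extension. The section $A\to A[M]$ gives a trivial lift of $\xi$.
Then $\Aut(\xi,M)$ is the automorphism group of the trivial lift, and
$\Def(\xi,M)$ is the set of isomorphism classes in $\Lift(A[M])$. By (3), both
are naturally abelian groups.

Let $\Exal_S(A,M)$ be the usual group of extensions of $A$ by $M$ over $S$. An
\emph{$n$-step obstruction theory} at $\xi$ consists of additive functors
$O^1,\dots,O^n$ on $A$-modules and natural transformations
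\[
o^1\colon\Exal_S(A,-)\to O^1,\qquad
o^j\colon\ker o^{j-1}\to O^j\quad(2\leq j\leq n),
\]
such that $[A']$ lies in $\ker o^n$ if and only if $\Lift(A')$ is nonempty. It
is \emph{coherent} if every $O^j$ is coherent.

\begin{prop}\label{prop:products}
Conditions \emph{(3)}, \emph{(5)}, and \emph{(6)} imply \emph{(P)}.
\end{prop}
\begin{proof}
Fix $A$ of finite type and extensions $A_i\to A$ with kernels $M_i$. Put
$A'=\prod_A A_i$, an extension with kernel $M=\prod_i M_i$. We must show, for
each $\xi\in X(A)$, that
\[
\Phi\colon\Lift(A')\to\textstyle\prod_i\Lift(A_i)
\]
is an equivalence. We may assume that the target is nonempty. Since products
of abelian groups are exact, $F(M)=\prod_i F(M_i)$ for every coherent functor
$F$.

The projection $M\to M_i$ carries $[A']$ to $[A_i]$. If $o^j[A']$ is defined,
then its components in $O^j(M)=\prod_i O^j(M_i)$ are the classes
$o^j[A_i]=0$. By induction on $j$, we get $[A']\in\ker o^n$. So $\Lift(A')$ is
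nonempty. Let $\xi'$ be any object of it, with images $\xi_i\in\Lift(A_i)$.

Write $\bar x$ for the image of $x\in A'$ in $A$. The ring isomorphism
\[
A'\times_A A'\to A'\times_A A[M],\qquad(x,y)\mapsto\bigl(x,(\bar x,y-x)\bigr)
\]
commutes with the first projections. By (3), it gives an equivalence
\[
\Lift(A')\times\Lift(A')\simeq\Lift(A')\times\Lift(A[M])
\]
over the first factor. Taking fibers over $\xi'$ gives an equivalence
$\Lift(A')\simeq\Lift(A[M])$. It sends $\xi'$ to the trivial lift, as one sees
by setting $y=x$. This construction is natural in the pair $(A',\xi')$.
Applied also to the pairs $(A_i,\xi_i)$, it identifies $\Phi$ with
\[
\Lift(A[M])\to\textstyle\prod_i\Lift(A[M_i]).
\]
By (5), this functor is bijective on isomorphism classes and on automorphisms
of the trivial lift. Hence $\Phi$ is bijective on isomorphism classes and on
automorphisms of $\xi'$. As $\xi'$ was arbitrary, $\Phi$ is an equivalence.
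\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proof}
We first prove Theorem~\ref{thm:B}, beginning with a special case.

\begin{lem}\label{lem:atlas}
If $X$ is admissible and its diagonal is representable by algebraic spaces,
then $X$ is an algebraic stack, locally of finite presentation over $S$.
\end{lem}
\begin{proof}
Let $k$ run over the isomorphism classes of finite type $X$-rings that are
fields. By Proposition~\ref{prop:versal} and Theorem~\ref{thm:open}, each
$\spec k\to X$ factors through a formally smooth morphism $U_k\to X$ with
$U_k$ affine of finite type. Put $U=\coprod_k U_k$.

Take a morphism $T\to X$ with $T$ affine of finite type. The algebraic space
$U_k\times_X T$ is limit preserving and formally smooth over $T$, so it is
smooth over $T$ \cite[Tags~\spref{04AK}, \spref{04AM}]{stacks}. The image of
$U\times_X T\to T$ is thus open. It contains every closed point of $T$, whose
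residue field is one of the $k$, so it is all of $T$. By (2), every morphism
from an affine scheme to $X$ factors through such a $T$. Hence $U\to X$ is
smooth and surjective. An \'etale stack with representable diagonal and a
smooth cover by a scheme is algebraic \cite[Tag~\spref{076V}]{stacks}.
Finally, $X$ is locally of finite presentation because $U$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Affine schemes of finite type are admissible. Fiber products of admissible
stacks are admissible, because fiber products of groupoids commute with limits
and with filtered colimits. So if $X$ is admissible and $T\to X\times_S X$ is
a morphism with $T$ affine of finite type, then
\[
I_T=T\times_{X\times_S X}X
\]
is admissible. Suppose that all the $I_T$ are algebraic spaces. By (2) and
Zariski gluing, the diagonal of $X$ is then representable, and
Lemma~\ref{lem:atlas} applies to $X$. We use this in three successive cases,
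recalling that an algebraic stack fibered in setoids is an algebraic space
\cite[Tag~\spref{04SZ}]{stacks}.
\begin{enumerate}
\item[(i)] If $X$ is a subsheaf of an affine scheme $W$, then
  $I_T=T\times_{W\times_S W}W$ is a scheme. So $X$ is an algebraic space.
\item[(ii)] If $X$ is fibered in setoids, then $I_T$ is a subsheaf of $T$, and
  is an algebraic space by (i). So $X$ is an algebraic space.
\item[(iii)] In general $I_T$ is fibered in setoids, and is an algebraic space
  by (ii). So $X$ is algebraic and locally of finite presentation.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume (1)--(6). These conditions pass to the restriction of $X$ to an open
subscheme of $S$, and by (1) the conclusion is Zariski local on $S$. So we may
assume that $S$ is the spectrum of an excellent ring. Now apply
Proposition~\ref{prop:products} and Theorem~\ref{thm:B}.

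Conversely, let $X$ be algebraic and locally of finite presentation over $S$.
Condition (1) holds by definition. Conditions (2), (3), and (4) are
\cite[Tags~\spref{0CMY}, \spref{07WN}, \spref{07X8}]{stacks}, respectively.
For (5) and (6), fix $\xi\in X(A)$. The pullback along $\xi$ of the cotangent
complex of $X/S$ is a bounded above complex $L$ of $A$-modules. There are
natural isomorphisms
\[
\Aut(\xi,M)\cong\Ext^{-1}_A(L,M),\qquad\Def(\xi,M)\cong\Ext^0_A(L,M),
\]
and a natural homomorphism $\Exal_S(A,M)\to\Ext^1_A(L,M)$ whose kernel
consists of the extensions to which $\xi$ lifts. This is
\cite[Thm.~1.5, Rem.~1.7]{Ols06}; for a treatment without separation
hypotheses, see \cite[\S\S1.4.2--1.4.3, 2.2.3--2.2.4]{TV08}. Represent $L$ by
a bounded below chain complex of projective modules $(F_\bullet,d)$. Then
\[
\Ext^i_A(L,M)=\coker\bigl(\Hom_A(F_{i-1},M)\to\Hom_A(F_i/dF_{i+1},M)\bigr)
\]
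is a coherent functor of $M$. This proves (5), and (6) with $n=1$.
\end{proof}

\begin{thebibliography}{Stacks}
\bibitem[Alp15]{Alp15} J.~Alper, \emph{Artin algebraization and quotient
  stacks}, arXiv:1510.07804.
\bibitem[Art69]{Art69} M.~Artin, \emph{Algebraization of formal moduli. I},
  Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969,
  21--71.
\bibitem[Art74]{Art74} M.~Artin, \emph{Versal deformations and algebraic
  stacks}, Invent. Math. \textbf{27} (1974), 165--189.
\bibitem[Aus66]{Aus66} M.~Auslander, \emph{Coherent functors}, Proc. Conf.
  Categorical Algebra (La Jolla, 1965), Springer, 1966, 189--231.
\bibitem[CJ02]{CJ02} B.~Conrad and A.~J.~de~Jong, \emph{Approximation of
  versal deformations}, J. Algebra \textbf{255} (2002), 489--515.
\bibitem[Fle81]{Fle81} H.~Flenner, \emph{Ein Kriterium f\"ur die Offenheit der
  Versalit\"at}, Math. Z. \textbf{178} (1981), 449--473.
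\bibitem[Hal14]{Hal14} J.~Hall, \emph{Cohomology and base change for algebraic
  stacks}, Math. Z. \textbf{278} (2014), 401--429.
\bibitem[Hal17]{Hal17} J.~Hall, \emph{Openness of versality via coherent
  functors}, J. Reine Angew. Math. \textbf{722} (2017), 137--182. Section
  numbers refer to arXiv:1206.4182, version of April 2013.
\bibitem[HR19]{HR19} J.~Hall and D.~Rydh, \emph{Artin's criteria for
  algebraicity revisited}, Algebra Number Theory \textbf{13} (2019), 749--796.
\bibitem[Hel22]{Hel22} A.~Heleodoro, \emph{A remark on Lurie's
  representability theorem}, arXiv:2212.13572.
\bibitem[Kra03]{Kra03} H.~Krause, \emph{Coherent functors and covariantly
  finite subcategories}, Algebr. Represent. Theory \textbf{6} (2003),
  475--499.
\bibitem[Lur18]{Lur18} J.~Lurie, \emph{Spectral algebraic geometry}, book
  draft, 2018.
\bibitem[OB72]{OB72} A.~Ogus and G.~Bergman, \emph{Nakayama's lemma for
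  half-exact functors}, Proc. Amer. Math. Soc. \textbf{31} (1972), 67--74.
\bibitem[Ols06]{Ols06} M.~Olsson, \emph{Deformation theory of representable
  morphisms of algebraic stacks}, Math. Z. \textbf{253} (2006), 25--62.
\bibitem[Pop86]{Pop86} D.~Popescu, \emph{General N\'eron desingularization and
  approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.
\bibitem[Rim72]{Rim72} D.~S.~Rim, \emph{Formal deformation theory}, SGA 7 I,
  Exp.~VI, Lecture Notes in Math. 288, Springer, 1972.
\bibitem[Sch68]{Sch68} M.~Schlessinger, \emph{Functors of Artin rings}, Trans.
  Amer. Math. Soc. \textbf{130} (1968), 208--222.
\bibitem[Stacks]{stacks} The Stacks Project Authors, \emph{The Stacks
  Project}, \url{https://stacks.math.columbia.edu}.
\bibitem[TV08]{TV08} B.~To\"en and G.~Vezzosi, \emph{Homotopical algebraic
  geometry II: geometric stacks and applications}, Mem. Amer. Math. Soc.
  \textbf{193} (2008), no.~902.
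\bibitem[Wis11]{Wis11} J.~Wise, \emph{Obstruction theories and virtual
  fundamental classes}, arXiv:1111.4200.
\end{thebibliography}
\end{document}
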